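\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\lmax}{\lambda_{\max}}
\title{The Optimal Competitive Ratio for Linear Control\\ with Adversarial Convex Costs and Preview}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The competitive ratio of a controller is the worst-case ratio of its cost to that of a clairvoyant controller. Sabag, Lale and Hassibi computed its optimal value for a linear system with a fixed, known quadratic cost and no preview. We solve the problem in which the adversary also adds an arbitrary convex penalty or constraint at every step, and the controller sees penalties and disturbances $k$ steps ahead. For every system and every $k\ge0$, the optimal dimension-free ratio is the minimum of a convex function of $k+1$ ordered scalars. Under the usual LQR assumptions this is a finite semidefinite program. Two families have closed forms that are exact in every dimension. With unrestricted disturbances, no preview, and costs whose curvature lies between two matrices, the ratio is $1+\lmax(P_+T_-)$, where $P_+$ and $T_-$ solve Riccati equations. For scalar dynamics we obtain a formula for every $k$, which gives the exact ratio of smoothed online convex optimization with predictions. An example shows that in general the ratio does depend on the dimension.
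\end{abstract}

\section{Introduction}

A controller is $c$-competitive if it never pays more than $c$ times the cost of a controller that knows the future. For a linear time-invariant system with a fixed quadratic cost, Goel and Hassibi \cite{GH} reduced the search for such a controller to $\mathcal H_\infty$ control. Sabag, Lale and Hassibi \cite{SLH} then found the best $c$ explicitly, as $1+\lmax(Z_1\Pi)$, by factoring the clairvoyant cost and solving a Nehari problem.

This method needs the clairvoyant cost to be a quadratic form that is known in advance. In online control the cost changes over time, need not be quadratic, may include constraints, and is announced only a few steps ahead. There is then no spectral factor to work with. To our knowledge, only bounds on the competitive ratio were known for general systems in this setting.

\textbf{Contributions.} We determine the optimal ratio with adversarial convex penalties and any preview length. Theorem~\ref{th:main} gives the best guarantee that is \emph{dimension-free}, meaning that it holds for any number of copies of the system coupled through the penalties. It covers all nonlinear and randomized controllers. With no penalty and no preview it reduces to the ratio of \cite[Th.~1]{SLH} (Corollary~\ref{cor:quad}). Theorems~\ref{th:square} and~\ref{th:scalar} extend the square and scalar cases of \cite{SLH} to adversarial convex costs. They are closed forms and are exact already for one copy. As a consequence, smoothed online convex optimization with $m$-strongly convex costs and a window of length $k$ has optimal ratio
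\[
\frac{1+\rho^{2k-1}}{1-\rho^{2k}},\qquad \rho+\rho^{-1}=2+m,\quad 0<\rho<1 .
\]
One would like Theorem~\ref{th:main} to be exact for one copy of every system. Proposition~\ref{prop:gap} shows that this is false. Outside the three cases just listed, we do not determine the ratio for a fixed number of copies.

\textbf{Related Work.} For quadratic costs, the effect of preview on competitive ratio and on regret is studied in \cite{Yu,LS}. For adversarial convex costs, Goel, Lin, Sun and Wierman \cite{GLSW} found the optimal ratio $\frac12(1+\sqrt{1+4/m})$ of smoothed online optimization, which is the case $k=1$ of the formula above. He et al.\ \cite{He} recently solved the case $k=1$ under quadratic growth in place of strong convexity. Shi et al.\ \cite{Shi} extended the upper bound of \cite{GLSW} to switching costs with memory, and obtained competitive controllers for input-disturbed systems in canonical form. Lin et al.\ \cite{Lin21} showed that predictive control is $(1+O(\lambda^k))$-competitive for well-conditioned costs and large enough $k$. They allow time-varying dynamics, which we do not treat. The upper and lower bounds of \cite{Lin22} for networked online optimization match up to a constant factor in the window length.

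Our proofs build on several classical ideas. Testing causality at a single instant is the content of Arveson's distance formula \cite{Arv}, and our induction is a convex counterpart of Parrott's one-step extension \cite{Par}. The invariant is of work-function type \cite{BE}. Averaging plans made at different times goes back to \cite{AFHC}. Adding time-shifted signals in a lower bound is familiar from the lossless S-procedure \cite{MT}.

\section{Problem Formulation and Preliminaries}

This section defines the online problem, a deterministic problem that will have the same value, and the matrices in our formulas. The three lemmas are proved in the Appendix.

\subsection{Notation}
Vectors are real, $^*$ is the transpose, $|v|_M^2=v^*Mv$, and $\|\cdot\|$ is the $\ell_2$ norm. Time runs over $\mathbb Z$, and every signal vanishes for all sufficiently negative $t$. A \emph{penalty} is a lower semicontinuous convex function $g$ with values in $[0,\infty]$ and $g(0)=0$. The indicator of a closed convex set containing $0$ is a penalty.

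\subsection{The State-Space Setting}
A \emph{trajectory} for a disturbance $w\in\ell_2$ is a sequence $z_t=(x_t,u_t)$ with $x_t\in\R^n$ and
\[
x_{t+1}=Ax_t+B_uu_t+B_ww_t .
\]
Its cost is
\begin{equation}\label{eq:cost}
\cost(z)=q(z)+\sum_t g_t(Ez_t),\qquad q(z)=\sum_t|z_t|_H^2 .
\end{equation}
The matrices are known. Our only standing assumption is that $H\succeq0$ and that its diagonal block $R$ for the input is positive definite. The adversary chooses $w$ and the penalties $g_t$, which are zero for sufficiently negative $t$. A controller with \emph{preview} $k\ge0$ chooses $u_t$ as a function of $\{w_i\}_{i<t+k}$ and $\{g_i\}_{i\le t+k}$. The setting of \cite{SLH} is $E=0$, $k=0$.

In the \emph{$d$-fold system} every matrix is replaced by a block-diagonal matrix with $d$ copies of it, and $g_t$ is an arbitrary penalty on the joint output. We keep the same letters for the enlarged matrices.

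The model includes strongly convex smooth costs. For $0\prec H_-\preceq H_+$, let $\mathcal F(H_-,H_+)$ be the set of functions $f\ge0$ with $f(0)=0$ such that $f-|\cdot|^2_{H_-}$ and $|\cdot|_{H_+}^2-f$ are convex.

\begin{lemma}\label{lem:moreau}
Write $H_+-H_-=L^*L$ with $L$ of full row rank. The formula
\begin{equation}\label{eq:moreau}
f(z)=|z|_{H_-}^2+\min_\theta\big\{|Lz-\theta|^2+g(\theta)\big\}
\end{equation}
is a bijection between penalties $g$ and functions $f\in\mathcal F(H_-,H_+)$.
\end{lemma}

Thus adversarial stage costs $f_t\in\mathcal F(H_-,H_+)$ are a special case of \eqref{eq:cost}. We add an \emph{auxiliary input} $\theta_t$ that does not enter the dynamics and let $E$ select it. The resulting $H$ is positive definite.

\subsection{Control objectives}
\textbf{Competitive ratio.} A controller is $c$-competitive if its trajectory $z$ satisfies $\cost(z)\le c\cost(y)$ for all $w$, all $\{g_t\}$ and every trajectory $y$ for $w$. Let $\CR_k(d)$ be the infimum of the $c\ge1$ for which the $d$-fold system has such a controller with preview $k$. It is nondecreasing in $d$, since the adversary can ignore a copy. As in \cite{Ban}, randomization does not help even against an oblivious adversary: by convexity, applying the expected input costs no more than the expected cost. We therefore consider deterministic controllers.

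\begin{lemma}\label{lem:basic}
(a) A competitive controller applies $u_t=0$ as long as every disturbance it has seen is zero.
(b) A sequence of trajectories for a common $w$, with bounded $q$ and bounded state at time $t_0$, has a subsequence that converges at every $t\ge t_0$.
\end{lemma}

\textbf{The response problem.} Let $\mathcal A_k$ be the set of sequences $\alpha$ with
\[
\alpha_t=0\ \ (t\le0),\qquad 0\le\alpha_1\le\dots\le\alpha_{k+1}\le1,\qquad \alpha_t=\alpha_{k+1}\ \ (t>k).
\]
A \emph{test} is a trajectory $y$ with $q(y)<\infty$ for a disturbance $w$ that vanishes for $t<k$. Such a disturbance is invisible to the controller through time $0$, whereas $y$ may prepare for it. An \emph{$\alpha$-response} to $y$ is a trajectory $z$ for the same $w$ with
\[
z_t=0\quad(t\le0),\qquad Ez_t=\alpha_tEy_t\quad(t\ge1).
\]
Let $J(\alpha,y)$ be the least $q(z)$ over $\alpha$-responses, or $\infty$ if there is none. By Lemma~\ref{lem:basic}(b) and Fatou's lemma, a finite value is attained and $J$ is lower semicontinuous in $\alpha$. It is convex in $\alpha$ because the constraints are affine in $(z,\alpha)$. Define
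\[
\Gamma(\alpha)=\inf\{c\ge1:\ J(\alpha,y)\le c\,q(y)\text{ for all tests }y\},\qquad
\Gamma_k=\min_{\alpha\in\mathcal A_k}\Gamma(\alpha).
\]
The function $\Gamma$ is convex and lower semicontinuous, so the minimum exists in $[1,\infty]$. It does not depend on $d$, because $J$ and $q$ add over copies.

\subsection{Riccati and Lyapunov equations}\label{sec:ric}
Here assume that $H\succ0$ and that $(A,B_u)$ is stabilizable, and take $w=0$. Let $|x|_P^2$ be the optimal LQR cost from the state $x$, attained by $u=-Kx$, and put $A_K=A-B_uK$. Define $T\succeq0$ by
\[
|v|_T^2=\sup\Big\{(v^*x_1)^2:\ \sum_{t\le0}|z_t|_H^2\le1\Big\}.
\]
This is the Gramian of the map from the past to $x_1$. Hence the reachable states are the vectors $Tv$, and the infimal cost of reaching $Tv$ is $|v|_T^2$. For $H=\diag(Q,R)$, the matrices $P$ and $T$ are the stabilizing solutions of
\begin{align*}
P&=Q+A^*PA-A^*PB_u(R+B_u^*PB_u)^{-1}B_u^*PA,\\
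T&=B_uR^{-1}B_u^*+AT(I+QT)^{-1}A^* .
\end{align*}
We write $P_+,K_+$ for $P,K$ computed with $H_+$, and $T_-$ for $T$ computed with $H_-$.

In the setting of \cite{SLH}, $H=\diag(Q,I)$ and $B_w$ has full column rank. By \cite[Lemma~3]{SLH} the clairvoyant cost is then $\|\mathcal Mw\|^2$, where $\mathcal M$ and $\mathcal M^{-1}$ are causal and bounded. The impulse response of $\mathcal M^{-1}$ is $R_M^{-1/2}$ at lag $0$ and $-K_MA_M^{i-1}B_wR_M^{-1/2}$ at lag $i\ge1$, with $A_M$ stable. With $R_P=I+B_u^*PB_u$, the matrices $Z_1$ and $\Pi$ of \cite{SLH} are given by
\begin{gather*}
Z_1=A_KZ_1A_K^*+B_uR_P^{-1}B_u^*,\qquad U=A_K^*UA_M+PB_wK_M,\\
\Pi=A_K^*\Pi A_K+(P-A_K^*U)B_wR_M^{-1}B_w^*(P-A_K^*U)^* .
\end{gather*}

Finally we define the data of a semidefinite program. Let $\mathcal X$ be the reachable subspace of $(A,[B_u\ \ AB_w])$. For $\xi=(\eta,p,\omega,u,\mu,p^+)$ with $\eta\in\mathcal X$, put
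\begin{gather*}
y=\binom{\eta+B_w\omega}{u},\qquad \eta^+=[A\ \ B_u]\,y,\qquad
\zeta=\binom{p-A^*p^+}{-B_u^*p^+}+E^*\mu,\\
\Lambda_{c,a}(\xi)=c|y|_H^2+|\zeta|_{H^{-1}}^2-2a\,\mu^*Ey-2p^*B_w\omega .
\end{gather*}
A \emph{chain} is a sequence $\xi_1,\xi_2,\dots$ with $(\eta_{t+1},p_{t+1})=(\eta_t^+,p_t^+)$. It is \emph{$v$-admissible} if $\eta_1=Tv$ and $\omega_1=\dots=\omega_k=0$.

\section{Main results}

We state the general solution first and then the cases with closed forms.

\begin{theorem}[Optimal ratio with convex costs and preview]\label{th:main}
For every system and every $k\ge0$,
\begin{equation}\label{eq:main}
\sup_{d\ge1}\CR_k(d)=\Gamma_k .
\end{equation}
If $\Gamma_k<\infty$, the controller \eqref{eq:controller} is $\Gamma_k$-competitive for every $d$.

If $H\succ0$ and $(A,B_u)$ is stabilizable, then $\Gamma_k$ is the least $c\ge1$ for which there are $\alpha\in\mathcal A_k$ and a quadratic form $S$ on $\mathcal X\times\R^n$ with
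\begin{align}
\Lambda_{c,\alpha_{k+1}}(\xi)+S(\eta^+,p^+)-S(\eta,p)&\ge0&&\text{for all }\xi,\label{eq:lmi1}\\
c|v|_T^2+\sum_{t=1}^k\Lambda_{c,\alpha_t}(\xi_t)+S(\eta_{k+1},p_{k+1})&\ge0&&\text{for all $v$ and $v$-admissible chains.}\label{eq:lmi2}
\end{align}
It is infinite if there is no such $c$.
\end{theorem}

Both left-hand sides are quadratic forms in finitely many variables and are affine in $(c,\alpha,S)$. So $\Gamma_k$ is the value of one semidefinite program, and no bisection is needed.

\begin{corollary}[Fixed quadratic cost]\label{cor:quad}
If $E=0$, then $\CR_k(d)=\Gamma_k$ for every $d$. In the setting of \cite{SLH} this value is $1+\lmax(Z_1A_K^{*k}\Pi A_K^k)$.
\end{corollary}

The next result covers invertible $B_w$ and adversarial stage costs. The worst case turns out to be a flat cost in the past followed by a steep cost in the future.

\begin{theorem}[Unrestricted disturbances]\label{th:square}
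Let $(A,B_u)$ be stabilizable, let $B_w$ have full row rank, and let the stage costs be arbitrary $f_t\in\mathcal F(H_-,H_+)$. Then, for every $d$,
\[
\CR_0(d)=1+\lambda,\qquad \lambda=\lmax(P_+T_-).
\]
If $(A,B_u)$ is controllable, this ratio is attained with a memory of one vector $\hat e_t$ of the size of the state. Put
\[
\Sigma=T_-^{-1}-\lambda^{-1}P_+\succeq0,\qquad m_{\hat e}(e)=\lambda^{-1}|e|_{P_+}^2+|e-\hat e|_\Sigma^2 .
\]
Start from $\hat e=0$, and let $(u_t,\hat e_{t+1})$ be the least-norm solution of the convex constraints
\begin{equation}\label{eq:rec}
\frac{f_t(x_t,u_t)}{1+\lambda}+m_{\hat e_{t+1}}\big(Ae+B_u(v-u_t)\big)\le f_t(x_t+e,v)+m_{\hat e_t}(e)\qquad\text{for all }e,v .
\end{equation}
\end{theorem}

\begin{remark}
For $H_-=H_+$, the ratio of \cite[Th.~2]{SLH} therefore equals $1+\lmax(PT)$. An expression of this form is well known in normalized coprime factor stabilization \cite{GM}.\footnote{For scalar systems it equals $1+B_u^2P^2/Q$. The display in \cite[Th.~3]{SLH} agrees with this once its factor $Q^{-1}+P$ is read as $Q^{-1}+T$, as in \cite[Th.~2]{SLH}.}
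\end{remark}

For scalar dynamics we can handle every preview length. We allow $Q_+=\infty$, meaning that $f_t-Q_-|\cdot|^2$ is an arbitrary penalty.

\begin{theorem}[Scalar systems]\label{th:scalar}
Let $A,B_u,B_w\in\R$ with $B_uB_w\ne0$. Let the stage costs be $f_t(x_t)+|u_t|^2$ with arbitrary $f_t\in\mathcal F(Q_-,Q_+)$. Put $T^{(0)}=0$ and $T^{(j+1)}=B_u^2+A^2T^{(j)}/(1+Q_-T^{(j)})$, so that $T^{(j)}\uparrow T_-$. For every $k\ge0$ and every $d$,
\[
\CR_k(d)=\frac{1+P_+T_-}{1+P_+T^{(k)}} .
\]
For $Q_+=\infty$ and $k\ge1$, the value is $T_-/T^{(k)}$.
\end{theorem}

\begin{corollary}[Smoothed online convex optimization]\label{cor:soco}
A player starts at $s_0\in\R^d$, chooses $s_1,\dots,s_N$, and pays $\sum_t\big(f_t(s_t)+\frac12|s_t-s_{t-1}|^2\big)$. Each $f_t\ge0$ is $m$-strongly convex, and $s_t$ is chosen after seeing $f_1,\dots,f_{t+k-1}$, where $k\ge1$. For every $d$, the optimal competitive ratio valid for all $N$ is
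$(1+\rho^{2k-1})/(1-\rho^{2k})$, where $\rho\in(0,1)$ solves $\rho+\rho^{-1}=2+m$.
\end{corollary}

\section{Main ideas and Extensions}

In this section we prove \eqref{eq:main}. The inequality $\Gamma(\alpha)\le c$ makes a suitable bound on ``online cost minus $c$ times offline cost'' concave in the offline trajectory. A minimax argument then turns a good move against each offline trajectory into one move that is good against all of them. We use the following form of the minimax theorem (cf.\ \cite{Fan}).

\begin{lemma}\label{lem:minimax}
Let $\{F_y\}$ be a family of convex functions from a Euclidean space to $(-\infty,\infty]$, each with compact sublevel sets.
(a) If the sets $\{F_y\le0\}$ have no common point, then some finite convex combination of the $F_y$, with positive weights, is positive everywhere.
(b) If $y$ ranges over a convex set, $F_y(\pi)$ is concave in $y$ for each $\pi$, and each set $\{F_y\le0\}$ is nonempty, then these sets have a common point.
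\end{lemma}

\subsection{The optimal controller}\label{sec:upper}
Fix $\alpha$ with $c=\Gamma(\alpha)=\Gamma_k<\infty$. The controller commits gradually to its future outputs. At time $t$ it has fixed a share $1-\alpha_{j-t}$ of $Ez_j$, and it reserves the rest for following the unknown offline trajectory.

For a penalty $g$, put $g^{[s]}(b)=s\,g(b/s)$ if $s>0$, and let $g^{[0]}$ be the indicator of $\{0\}$. By convexity,
\begin{equation}\label{eq:subadd}
g^{[s+s']}(b+s'\theta)\le g^{[s]}(b)+s'g(\theta)\qquad(s,s'\ge0,\ g(\theta)<\infty).
\end{equation}

Let $\mathcal Y_t$ be the set of trajectories $y$, for any disturbance that agrees with $w$ before time $t+k$, such that $q(y)+\sum_{j\le t+k}g_j(Ey_j)<\infty$. This set is convex, is known at time $t$, and is contained in $\mathcal Y_{t-1}$. Let $z^\circ$ denote the controller's own trajectory. A \emph{plan} at time $t$ is a vector $\pi=(u_t,b_t,\dots,b_{t+k})$, and we set $b_j=0$ for $j>t+k$.

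For $y\in\mathcal Y_t$, let $V_t(\pi,y)$ be the least $q(z)$ over trajectories $z$ that have the same disturbance as $y$, agree with $z^\circ$ before time $t$, use the input $u_t$ at time $t$, and satisfy
\[
Ez_j=\alpha_{j-t}Ey_j+b_j\qquad(j\ge t).
\]
As with $J$, a finite value is attained. Define
\begin{align*}
F_t(\pi,y)={}&V_t(\pi,y)+\sum_{j<t}g_j(Ez_j^\circ)+\sum_{j=t}^{t+k}g_j^{[1-\alpha_{j-t}]}(b_j)\\
&-c\,q(y)-\sum_{j\le t+k}(c-\alpha_{j-t})\,g_j(Ey_j).
\end{align*}
The controller applies the input of the least-norm plan $\pi$ such that
\begin{equation}\label{eq:controller}
F_t(\pi,y)\le0\qquad\text{for all }y\in\mathcal Y_t .
\end{equation}
This is a convex problem with a fixed number of unknowns, although its constraints involve the whole revealed history.

We show by induction that it is feasible. While all revealed data are zero, $\mathcal Y_t$ consists of the tests delayed by $t$ steps, and the zero plan satisfies \eqref{eq:controller} because $\Gamma(\alpha)=c$. Now suppose that $\pi^-=(u_{t-1},b^-)$ satisfied \eqref{eq:controller} at time $t-1$. We check the three hypotheses of Lemma~\ref{lem:minimax}(b).

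\emph{Each $y\in\mathcal Y_t$ has a good plan.} Let $z$ attain $V_{t-1}(\pi^-,y)$, which is finite. Let $u_t$ be its input at time $t$, and put
\[
b_j=b_j^-+(\alpha_{j-t+1}-\alpha_{j-t})Ey_j\qquad(j\ge t).
\]
This vanishes for $j>t+k$. The same $z$ is feasible for $V_t(\pi,y)$, so $V_t(\pi,y)\le V_{t-1}(\pi^-,y)$. Since $\alpha$ is nondecreasing, \eqref{eq:subadd} gives, for $t\le j\le t+k$,
\[
g_j^{[1-\alpha_{j-t}]}(b_j)+\alpha_{j-t}\,g_j(Ey_j)\le g_j^{[1-\alpha_{j-t+1}]}(b_j^-)+\alpha_{j-t+1}\,g_j(Ey_j).
\]
Also $b^-_{t-1}=Ez^\circ_{t-1}$ and $b^-_{t+k}=0$. Summing,
\[
F_t(\pi,y)\le F_{t-1}(\pi^-,y)-(c-\alpha_{k+1})\,g_{t+k}(Ey_{t+k})\le0 .
\]

\emph{Concavity in $y$.} Let $y,y'\in\mathcal Y_t$, $0<s<1$ and $\bar y=sy+(1-s)y'$. The difference $y-y'$ is a test delayed by $t$ steps. Let $\delta$ be an optimal $\alpha$-response, delayed likewise, so that $q(\delta)\le c\,q(y-y')$. If $z$ is feasible for $V_t(\pi,\bar y)$, then $z+(1-s)\delta$ is feasible for $V_t(\pi,y)$ and $z-s\delta$ is feasible for $V_t(\pi,y')$. Hence
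\[
sV_t(\pi,y)+(1-s)V_t(\pi,y')\le V_t(\pi,\bar y)+s(1-s)\,c\,q(y-y').
\]
On the other hand, $sq(y)+(1-s)q(y')=q(\bar y)+s(1-s)q(y-y')$. So $V_t(\pi,\cdot)-c\,q$ is either finite and concave or identically $\infty$. The remaining terms of $F_t$ are concave in $y$ because $c\ge1\ge\alpha_{j-t}$.

\emph{Convexity and compactness in $\pi$.} The constraints defining $V_t$ are affine in $(z,\pi)$, so $F_t$ is convex in $\pi$. A bound on $F_t(\cdot,y)$ bounds $V_t$, and $\pi$ is an affine function of $z_t,\dots,z_{t+k}$. Lemma~\ref{lem:basic}(b), Fatou's lemma and lower semicontinuity of the penalties show that sublevel sets are compact.

Thus \eqref{eq:controller} is feasible at every step. Let $y$ be any trajectory of finite cost for the true disturbance. Then $y\in\mathcal Y_t$ for all $t$, and dropping nonnegative terms in \eqref{eq:controller} gives
$\sum_{j<t}\big(|z_j^\circ|_H^2+g_j(Ez^\circ_j)\big)\le c\cost(y)$. Letting $t\to\infty$ proves that the controller is $\Gamma_k$-competitive. The argument applies to every $d$.

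\subsection{The matching lower bound}
Let $1\le c<\Gamma_k$, and suppose that every $d$-fold system has a $c$-competitive controller. We construct an adversary that forces the controller to behave, on average, like an $\alpha$-response.

\emph{One test for all $\alpha$.} Apply Lemma~\ref{lem:minimax}(a) to the functions $J(\cdot,y)-c\,q(y)$, extended by $\infty$ outside $\mathcal A_k$. It gives tests $y^1,\dots,y^r$ and weights $\lambda_i>0$. The trajectory $Y=(\sqrt{\lambda_i}\,y^i)_{i\le r}$ is a test of the $r$-fold system, with some disturbance $W$, and
\begin{equation}\label{eq:Y}
J(\alpha,Y)>c\,q(Y)\qquad\text{for all }\alpha\in\mathcal A_k .
\end{equation}

\emph{A random path in a tree.} Fix integers $N$ and $M$. Take one copy of the $r$-fold system, called a block, for each word $v$ of length $1,\dots,N$ over $\{1,\dots,M\}$. Write $z[v]$ for block $v$ of a signal $z$. For a word $\tau$ of length $N$, let $\tau^s$ be its prefix of length $s$, which is empty for $s\le0$ and equals $\tau$ for $s\ge N$. Define $y^\tau$ by
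\[
y_t^\tau[\tau^s]=Y_{t-s}\qquad(1\le s\le N),
\]
with all other blocks zero, and define its disturbance from $W$ in the same way. The adversary draws a word $\sigma$ of length $N$ uniformly and plays the disturbance of $y^\sigma$. It takes $g_t=0$ for $t\le0$. For $t\ge1$ it takes $g_t$ to be the indicator of
\[
\operatorname{conv}\Big(\{0\}\cup\{Ey_t^\tau:\ \tau^{t-k-1}=\sigma^{t-k-1}\}\Big).
\]
Then $\cost(y^\sigma)=Nq(Y)$, so the controller's trajectory $z$ obeys all the constraints and has $q(z)\le cNq(Y)$. Since $W_i=0$ for $i<k$, everything revealed at time $t$ depends only on $\sigma^{t-1}$, and so does $z_t$. By Lemma~\ref{lem:basic}(a), $z_t=0$ for $t\le1$.

For $t\ge1$, write $Ez_t=\sum_\tau\nu_t(\tau)Ey_t^\tau$. Here the weights are nonnegative, have sum at most $1$, and are supported on the words with $\tau^{t-k-1}=\sigma^{t-k-1}$. Let $a_{t,s}$ be the total weight of the words with prefix $\sigma^s$. Then
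\begin{equation}\label{eq:a}
Ez_t[\sigma^s]=a_{t,s}EY_{t-s},\qquad 1\ge a_{t,s}\ge a_{t,s+1}\ge0,
\end{equation}
and $a_{t,s}=a_{t,s+1}$ whenever $s+1\le t-k-1$.

\emph{Averaging along the path.} Put
\[
\bar z_i=\frac1N\sum_{s=1}^N\Ex\,z_{s+i}[\sigma^s]\quad(i\in\mathbb Z),\qquad
\bar\alpha_i=\frac1N\sum_{s=1}^N\Ex\,a_{s+i,s}\quad(i\ge1).
\]
Then $\bar z$ is a trajectory for $W$, and $E\bar z_i=\bar\alpha_iEY_i$ for $i\ge1$. By Jensen's inequality, $q(\bar z)\le c\,q(Y)$. Moreover,
\[
N(\bar\alpha_{i+1}-\bar\alpha_i)=\Ex\Big[\sum_{s=1}^{N-1}(a_{s+i+1,s}-a_{s+i+1,s+1})+a_{N+i+1,N}-a_{i+1,1}\Big].
\]
By \eqref{eq:a} the inner sum is nonnegative, and it vanishes for $i>k$. Therefore
\begin{equation}\label{eq:almost}
\bar\alpha_{i+1}-\bar\alpha_i\ge-1/N\quad(i\ge1),\qquad |\bar\alpha_{i+1}-\bar\alpha_i|\le1/N\quad(i>k).
\end{equation}
For $i\le0$, the vector $z_{s+i}$ depends only on $\sigma^{s-1}$, and $\sigma^s$ is uniform among the $M$ extensions of that word. Thus $\Ex|z_{s+i}[\sigma^s]|_H^2\le M^{-1}\Ex\sum_{v}|z_{s+i}[v]|_H^2$, where $v$ runs over words of length $s$. Summing over $s$ and $i\le0$ gives
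\[
\sum_{i\le0}|\bar z_i|_H^2\le c\,q(Y)/M .
\]
We have $\bar z_i=0$ for $i\le-N$, $W_i=0$ for $i<0$, and $R\succ0$. So the left side is a positive definite form, independent of $M$, in the inputs of $\bar z$ at times $-N,\dots,0$. We can therefore choose $M=M(N)$ so that $|\bar z_0|\le1/N$.

Let $N\to\infty$. By Lemma~\ref{lem:basic}(b), along a subsequence all $\bar z_i$ with $i\ge0$ and all $\bar\alpha_i$ with $i\ge1$ converge. Extend both limits by zero to earlier times. By \eqref{eq:almost} the limit $\alpha$ lies in $\mathcal A_k$. The limit of $\bar z$ vanishes at time $0$, so it is an $\alpha$-response to $Y$. By Fatou's lemma its value of $q$ is at most $c\,q(Y)$. This contradicts \eqref{eq:Y} and proves \eqref{eq:main}.

\subsection{A fixed initial time}\label{sec:start}
Suppose that all signals and penalties must vanish before time $0$, so that neither controller can prepare for the first data. If $\alpha_{k+1}=1$, the ratio $\Gamma(\alpha)$ is still attained. Restrict $\mathcal Y_t$ to trajectories that vanish before time $0$, and start the induction at $t=0$. Given $y\in\mathcal Y_0$, take $z=y$ and $b_j=(1-\alpha_j)Ey_j$. This defines a plan with $F_0(\pi,y)\le0$, because $c\ge1$. The rest of Section~\ref{sec:upper} is unchanged.

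\section{Examples}

\subsection{The price of unknown costs}
Take $A=B_u=B_w=1$ and $Q_-=m$, with $\rho$ as in Corollary~\ref{cor:soco}. For the fixed cost $m|x|^2+|u|^2$ we have $A_K=\rho$ and $PT=1/\rho$, so the optimal ratio is $1+\rho^{2k-1}$. For $k\ge1$ this is below $2$. Adversarial strongly convex costs multiply it by exactly $(1-\rho^{2k})^{-1}$. For $m=1/90$, that is $\rho=0.9$, the formulas give:
\begin{center}
\begin{tabular}{l|ccccc}
preview $k$&1&2&3&5&10\\\hline
fixed quadratic cost&1.90&1.73&1.59&1.39&1.14\\
adversarial convex costs&10.00&5.03&3.39&2.13&1.29
\end{tabular}
\end{center}

\subsection{The dimension can matter}
\begin{proposition}\label{prop:gap}
There is a system with $\CR_0(1)<\Gamma_0$.
\end{proposition}
\begin{proof}
Let $w_t$ and the two inputs $u_t,\theta_t$ be scalars, and let the state store the last three values of $w$ and $u$. For small $\epsilon>0$ the stage cost is
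\[
u_t^2+(w_{t-1}-u_{t-1})^2+\epsilon(s_{t-1}-\theta_t)^2+g_t(\theta_t),
\]
where $s_t$ is a linear function of $w$ and $u$ at times $t,t-1,t-2$. To specify it, put
\[
L_t=w_{t-1}+2w_{t-2},\qquad C_t=w_t+L_t,\qquad D_t=2w_{t-1}-w_{t-2},
\]
and let $\tanh\tau=1/2$. We require that $s=s^0:=C\cosh\tau+D\sinh\tau$ when $u=0$, and that $s=s^1:=(C\sinh\tau+D\cosh\tau)/\sqrt2$ when $u=w/2$. For $\beta\in[0,1]$ let
\[
\phi_\beta(a,b)=\max_\theta\big[(a-\beta\theta)^2-2(b-\theta)^2\big]=\frac{2(a-\beta b)^2}{2-\beta^2}.
\]
Write $\beta=\sqrt2\tanh(\tau+\sigma)$. Then $\sigma$ ranges over an interval with $0$ in its interior, and
\begin{equation}\label{eq:hyp}
\phi_\beta(s_t^0,s_t^1)=(C_t\cosh\sigma-D_t\sinh\sigma)^2 .
\end{equation}

\emph{Lower bound on $\Gamma_0$.} Given $\alpha_1=\beta$, take the test $y$ in which $w$ is the unit impulse at $0$, $u=w/2$, and $\theta_{t+1}$ is the maximizer in $\phi_\beta(s_t^0,s_t^1)$. Then $q(y)=\frac12+\epsilon\sum_t(s^1_t-\theta_{t+1})^2$. A response with input $u$ has $u_0=0$, so its value of $q$ is at least
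$1+2\|u\|^2+\epsilon\sum_t(s_t^0-\beta\theta_{t+1})^2-O(\epsilon)\|u\|$.
Here $C=(1,1,2)$ and $D=(0,2,-1)$ are orthogonal. So \eqref{eq:hyp} gives $J(\alpha,y)-2q(y)\ge6\epsilon-O(\epsilon^2)$, uniformly in $\beta$. Hence $\Gamma_0\ge2+12\epsilon-O(\epsilon^2)$.

\emph{A better controller for $d=1$.} Put $m_t=\min(C_t^2,D_t^2)$ and $\mu_t=\min(|L_t|,|D_t|)$. In \eqref{eq:hyp}, take $\sinh\sigma=2\kappa C_tD_t/(C_t^2+D_t^2)$, with a fixed $\kappa\in(0,\frac12]$ small enough that $\sigma$ is in range. This gives
$\min_\beta\phi_\beta(s_t^0,s_t^1)\le C_t^2-\kappa m_t$.
The controller chooses $\theta_t$ to minimize the stage cost and applies
\[
u_t=\tfrac\epsilon2(6w_{t-1}+4w_{t-2}+\kappa\chi_t),\qquad \chi_t=-\delta\mu_t\operatorname{sgn}L_t ,
\]
with a fixed $\delta\in(0,\frac12]$ chosen below.

Let a competitor $y$ use the inputs $w/2+\nu$ and $\theta'$. The first two cost terms total $\frac12\|w\|^2+2\|\nu\|^2$ for $y$, and $\|w\|^2-2\sum_tu_tw_t+2\|u\|^2$ for the controller. At each time the controller could have chosen $\beta\theta_t'$ with any $\beta\in[0,1]$, and $g_t(\beta\theta'_t)\le g_t(\theta'_t)$. Expanding $\phi_\beta$ around $(s_t^0,s_t^1)$ therefore gives
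\[
\cost(z)-2\cost(y)\le-2\sum_tu_tw_t-4\|\nu\|^2+\epsilon\sum_t(C_t^2-\kappa m_t)+O\big(\epsilon^2\|w\|^2+\epsilon\|w\|\|\nu\|+\epsilon\|\nu\|^2\big).
\]
Since $\|C\|^2=6\|w\|^2+\sum_t(6w_{t-1}+4w_{t-2})w_t$, the right side is at most
\begin{equation}\label{eq:gap}
(6\epsilon+O(\epsilon^2))\|w\|^2-\epsilon\kappa\sum_t(m_t+\chi_tw_t).
\end{equation}
From $w_t=C_t-L_t$ we get $\chi_tw_t\ge\delta\mu_t^2-\delta|C_tD_t|$. Also $2\delta|C_tD_t|\le m_t+\delta^2(C_t^2+D_t^2)$. So the sum in \eqref{eq:gap} is at least $\delta\sum_t(m_t+\mu_t^2)-O(\delta^2)\|w\|^2$.

Now $m_t+\mu_t^2\ge\min(D_t^2,C_t^2+L_t^2)$. Each of the triples $(C_t,L_t,L_{t+1})$ and $(C_t,L_t,D_{t+1})$ determines $(w_t,w_{t-1},w_{t-2})$ linearly. Hence $m_t+\mu_t^2+\mu_{t+1}^2$ is at least a positive constant times $D_t^2$. Finally, $\|D\|\ge\|w\|$. For small $\delta$, the sum in \eqref{eq:gap} is thus at least $\gamma\|w\|^2$, where $0<\gamma\le1$ does not depend on $\epsilon$. As $\|w\|^2\le2\cost(y)$, we obtain $\CR_0(1)\le2+(12-2\kappa\gamma)\epsilon+O(\epsilon^2)$. This is below $\Gamma_0$ for small $\epsilon$.
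\end{proof}

\section{Derivation of the state-space solutions}

It remains to evaluate $\Gamma_k$ and, for the closed forms, to give adversaries that use a single copy of the system.

\subsection{The semidefinite program in Theorem \ref{th:main}}
Write a test as $y_t=(\eta_t+B_w\omega_t,u_t)$, where $\omega_t=w_{t-1}$ and $\eta_t=[A\ \ B_u]y_{t-1}$. The value $J(\alpha,y)$ is a minimum squared norm in $\ell_2$ under bounded linear constraints. Assign multipliers $p_t$ to the equation for $x_t$ and $\mu_t$ to the equation for $Ez_t$. Then
\[
J(\alpha,y)=\sup_{p,\mu\in\ell_2}\ \sum_{t\ge1}\Big(2p_t^*B_w\omega_t+2\alpha_t\mu_t^*Ey_t-|\zeta_t|^2_{H^{-1}}\Big).
\]
This includes the infeasible case: if the supremum is finite, the linear part is a bounded functional of $\zeta$, and the Riesz theorem gives a feasible $z$ with that value of $q$. Minimizing the cost of $y$ over times $t\le0$, we find for $c\ge1$ that $\Gamma(\alpha)\le c$ if and only if
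\begin{equation}\label{eq:chain}
c|v|_T^2+\sum_{t\ge1}\Lambda_{c,\alpha_t}(\xi_t)\ge0\qquad\text{for all $v$ and all $v$-admissible chains in }\ell_2 .
\end{equation}
Summing \eqref{eq:lmi1} over $t>k$ and adding \eqref{eq:lmi2} gives \eqref{eq:chain}, because $S(\eta_t,p_t)\to0$.

Conversely, assume \eqref{eq:chain}. Following Willems \cite{Wil}, let $S(\eta,p)$ be the infimum of $\sum_t\Lambda_{c,\alpha_{k+1}}(\xi_t)$ over all $\ell_2$ chains that start at $(\eta,p)$. Stabilizability gives $S<\infty$. Every point of $\mathcal X\times\R^n$ is reached by an admissible chain at some time after $k$, so \eqref{eq:chain} gives $S>-\infty$. A finite infimum of a quadratic form over the fibers of a linear map is a quadratic form, so $S$ is one. Now \eqref{eq:lmi1} is the dynamic programming inequality for $S$, and \eqref{eq:lmi2} is \eqref{eq:chain} minimized over the times after $k$. \qed

\subsection{Proof of Corollary \ref{cor:quad}}
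If $E=0$, Lemma~\ref{lem:basic}(a) shows that the trajectory of a $c$-competitive controller on the disturbance of a test is a response. So $c\ge\Gamma_k$ for every $d$.

In the setting of \cite{SLH}, the standard completion of squares gives, for trajectories of finite cost,
\[
q(z)=\|\mathcal Mw\|^2+\sum_t\big|u_t+Kx_t+R_P^{-1}B_u^*p_t\big|_{R_P}^2,\qquad p_t=\sum_{j\ge t}A_K^{*(j-t)}PB_ww_j .
\]
Let $w$ vanish before time $k$. The infimum of $q$ over tests for $w$ is $\|\mathcal Mw\|^2$. The best response cancels the squares with $t\ge1$, and the remaining ones add up to $|p_0|_{Z_1}^2$. The sequence $w'=\mathcal Mw$ is an arbitrary $\ell_2$ sequence supported on $t\ge k$. Substituting the impulse response of $\mathcal M^{-1}$ and $U=\sum_{i\ge0}A_K^{*i}PB_wK_MA_M^i$, we get
\[
p_0=A_K^{*k}\sum_{j\ge0}A_K^{*j}(P-A_K^*U)B_wR_M^{-1/2}\,w'_{k+j}.
\]
The map $w'\mapsto p_0$ has Gramian $A_K^{*k}\Pi A_K^k$. Hence $\sup|p_0|^2_{Z_1}/\|w'\|^2=\lmax(Z_1A_K^{*k}\Pi A_K^k)$. \qed

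\subsection{Proof of Theorem \ref{th:square}}
\emph{Upper bound.} Use the auxiliary input and take $\alpha_1=1$. Split the value $q(y)$ of a test as $q_-+q_+$, over $t\le0$ and $t\ge1$. The state of $y$ at time $1$ is $\eta+B_ww_0$, where $\eta=T_-v$ and $|v|_{T_-}^2\le q_-$. Hence $|\eta|_{P_+}^2\le\lambda q_-$. Let $\delta$ be the LQR trajectory for $H_+$ that starts from $\eta$ at time $1$, with zero auxiliary input. Then $z_t=y_t-\delta_t$ for $t\ge1$ defines a response, and
\[
\sqrt{q(z)}\le\sqrt{q_+}+\sqrt{\lambda q_-}\le\sqrt{(1+\lambda)\,q(y)} .
\]
By Theorem~\ref{th:main}, $\CR_0(d)\le1+\lambda$.

\emph{Lower bound.} We may assume $\lambda>0$. Choose $v$ with $P_+T_-v=\lambda v$ and $|v|_{T_-}=1$. Put $\eta=T_-v$, so that $|\eta|_{P_+}^2=\lambda$. The adversary uses the cost $|\cdot|_{H_-}^2$ for $t\le0$, the cost $|\cdot|^2_{H_+}$ for $t\ge1$, and the single disturbance $B_ww_0=-(1+1/\lambda)\eta$. By Lemma~\ref{lem:basic}(a), a competitive controller pays at least $\lambda(1+1/\lambda)^2$. The clairvoyant controller can steer to $\eta$ in advance and pay arbitrarily close to $1+1/\lambda$. The quotient is $1+\lambda$.

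\emph{The recursive controller.} Controllability gives $T_-\succ0$, and the description of $T_-$ as a cost of reaching gives $|Ae+B_uv|^2_{T_-^{-1}}\le|e|^2_{T_-^{-1}}+|(e,v)|_{H_-}^2$. Let $G(e,v)$ be the right side of \eqref{eq:rec}. It follows that $G(e,v)-|Ae+B_uv|^2_{T_-^{-1}}$ is convex. Since $\Sigma\succeq0$, the function
\[
\Phi(u;e,v)=\frac{f_t(x_t,u)}{1+\lambda}+\lambda^{-1}|Ae+B_u(v-u)|_{P_+}^2-G(e,v)
\]
is concave in $(e,v)$. It is also convex and coercive in $u$. Using the same $\theta$ at two points in \eqref{eq:moreau} gives
\[
f_t(z-\delta)\le(1+\lambda)f_t(z)+(1+\lambda^{-1})|\delta|_{H_+}^2 .
\]
Apply this with $z=(x_t+e,v)$ and $\delta=(e,-K_+e)$. The Riccati equation for $P_+$ yields $\Phi(v+K_+e;e,v)\le\lambda^{-1}|e|^2_{P_+}-m_{\hat e_t}(e)\le0$. By Lemma~\ref{lem:minimax}(b), some $u_t$ has $\Phi(u_t;e,v)\le0$ for all $e,v$. Consequently
\[
\varphi(e')=\min\{G(e,v):Ae+B_u(v-u_t)=e'\}-\frac{f_t(x_t,u_t)}{1+\lambda}-|e'|^2_{T_-^{-1}}
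\]
is a finite convex function that lies above the concave function $-|e'|_\Sigma^2$. Let $l$ be an affine function between the two. The quadratic function $l+|\cdot|_\Sigma^2$ is nonnegative, so it has a minimizer $\hat e_{t+1}$ and is at least $|\cdot-\hat e_{t+1}|_\Sigma^2$. This proves that \eqref{eq:rec} is feasible.

While $x_t=0$ and $\hat e_t=0$, the least-norm solution is zero. Given a competitor $(x'_t,u'_t)$, sum \eqref{eq:rec} with $e=x_t'-x_t$ and $v=u'_t$. The terms $m_{\hat e_t}$ telescope and are nonnegative, so the controller is $(1+\lambda)$-competitive. \qed

\subsection{Proof of Theorem \ref{th:scalar}}
The case $k=0$ is Theorem~\ref{th:square}. Let $k\ge1$, let $c$ be the claimed value, and set $1/P_+=0$ if $Q_+=\infty$. With state weight $Q_-$, the least cost of steering from $x_1=0$ to $x_{k+1}=\eta$ is $\eta^2/T^{(k)}$.

\emph{Lower bound.} Use the weight $Q_-$ for $t\le k$, the weight $Q_+$ afterwards, and the single disturbance $B_ww_k=-1$. An infinite weight means the constraint $x_t=0$. A competitive controller has $x_1=0$, so it pays at least $(T^{(k)}+1/P_+)^{-1}$. The clairvoyant cost is $(T_-+1/P_+)^{-1}$. The quotient is $c$.

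\emph{Upper bound.} If $A=0$, the stages decouple and the ratio is $c=1$. Otherwise $c>1$, and after replacing $x_t$ by $(-1)^tx_t$ if necessary we may assume $A>0$. On sequences $(x_t)_{t\le k+1}$, define a symmetric tridiagonal matrix $\mathcal L$ by
\[
|x|_{\mathcal L}^2=\sum_{t\le k}\big(Q_-x_t^2+B_u^{-2}(x_{t+1}-Ax_t)^2\big).
\]
Let $\rho\in(0,1)$ solve $A(\rho+\rho^{-1})=1+A^2+B_u^2Q_-$. Put
\[
\beta=\frac{c\,T^{(k)}}{T_-}\le1,\qquad \kappa=\frac{c(1-\beta)}{T_-},\qquad
\beta_t=\beta\,\frac{1-\rho^{2(t-1)}}{1-\rho^{2k}}\quad(1\le t\le k+1),
\]
and $\beta_t=0$ for $t\le0$. Let $\mathcal D=\diag(\beta_t)$. We claim that every finitely supported $x$ satisfies
\begin{equation}\label{eq:key}
|\mathcal Dx|_{\mathcal L}^2+\kappa x_{k+1}^2\le c\,|x|_{\mathcal L}^2 .
\end{equation}

Let $\phi_t=\rho^{k+1-t}$. Then $(\mathcal L\phi)_t=0$ for $t\le k$, and $(\mathcal L\mathcal D\phi)_t=0$ for $2\le t\le k$. So $\phi$ is the cheapest path to $1$, and $\mathcal D\phi$ is the cheapest path to $\beta$ among those that vanish for $t\le1$. Their costs are $1/T_-$ and $\beta^2/T^{(k)}$, which gives
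\begin{equation}\label{eq:last}
(\mathcal L\phi)_{k+1}=1/T_-,\qquad(\mathcal L\mathcal D\phi)_{k+1}=\beta/T^{(k)} .
\end{equation}
Let $\mathcal G$ be the matrix of the right side of \eqref{eq:key} minus the left side. Then $\mathcal G\phi=0$. For rows $t\le k$ this follows from the two identities above and from $\beta_t=0$ for $t\le1$. In the last row it reads $c/T_--\beta^2/T^{(k)}-\kappa=0$. The off-diagonal entries of $\mathcal G$ are $-AB_u^{-2}(c-\beta_t\beta_{t+1})$. The usual ground-state identity now gives
\[
x^*\mathcal Gx=AB_u^{-2}\sum_{t\le k}(c-\beta_t\beta_{t+1})\,\phi_t\phi_{t+1}\Big(\frac{x_t}{\phi_t}-\frac{x_{t+1}}{\phi_{t+1}}\Big)^2\ge0,
\]
which proves \eqref{eq:key}.

Take $\alpha_t=\beta_t$ for $t\le k$ and $\alpha_t=1$ for $t>k$. Given a test $y$, let $x_t$ be its states for $t\le k$, and let $x_{k+1}$ denote its next state before $B_ww_k$ is added. The response follows the path $\mathcal Dx$, and it vanishes for $t\le0$ because $\beta_1=0$.

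If $Q_+=\infty$, then $E$ selects the state and $\beta=1$. The response equals $y$ after time $k$, and \eqref{eq:key} gives $\Gamma(\alpha)\le c$.

If $Q_+<\infty$, the response uses the auxiliary input $\alpha_t\theta_t$, where $\theta$ is that of $y$. For $t\le k$, the term $|Lx_t-\theta_t|^2$ is then multiplied by $\beta_t^2\le c$. After time $k$, the response is $y$ minus the LQR trajectory for $Q_+$ that starts from $(1-\beta)x_{k+1}$. By Young's inequality this part costs at most
\[
c\sum_{t>k}|y_t|_H^2+\frac c{c-1}P_+(1-\beta)^2x_{k+1}^2 .
\]
The definition of $c$ says that $c-1=P_+T_-(1-\beta)$, so the last term equals $\kappa x_{k+1}^2$. Again \eqref{eq:key} gives $\Gamma(\alpha)\le c$. Theorem~\ref{th:main} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:soco}}
Subtracting $\min f_t\ge0$ from $f_t$ can only increase a ratio, so assume $\min f_t=0$. Let $v_t$ minimize $f_t$, and let $v_0=s_0$. Put $x_t=s_t-v_t$, $u_t=s_{t+1}-s_t$ and $w_t=v_t-v_{t+1}$. After doubling all costs, this is the system of Theorem~\ref{th:scalar} with $A=B_u=B_w=1$, $Q_-=m$, $Q_+=\infty$ and preview $k$.

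When the window passes time $N$, the player knows the whole instance. It computes the last point $s^\star$ of the offline optimum and sets $f_t=\frac m2|\cdot-s^\star|^2$ for $t>N$. This leaves the offline cost unchanged. The sequence $\alpha$ above has $\alpha_{k+1}=1$, so Section~\ref{sec:start} gives the ratio $T_-/T^{(k)}$.

Conversely, take $s_0=0$, $f_t=\frac m2|\cdot|^2$ for $t<N$, and $f_N=\frac h2|\cdot-e|^2$, with $e$ a unit vector and $h\ge m$. A competitive player stays at $0$ until it sees $f_N$. Its ratio is therefore at least $(T^{(N)}+1/h)/(T^{(k)}+1/h)$, which tends to $T_-/T^{(k)}$ as $N,h\to\infty$.

Finally, \eqref{eq:last} gives $1/T_-=1-\rho$ and $1/T^{(k)}=1-\rho(1-\rho^{2k-2})/(1-\rho^{2k})$. Hence $T_-/T^{(k)}=(1+\rho^{2k-1})/(1-\rho^{2k})$. \qed

\begin{thebibliography}{99}\small
\bibitem{SLH} O.~Sabag, S.~Lale, B.~Hassibi, Optimal competitive-ratio control, arXiv:2206.01782, 2022.
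\bibitem{GH} G.~Goel, B.~Hassibi, Competitive control, arXiv:2107.13657, 2021.
\bibitem{Yu} C.~Yu, G.~Shi, S.-J.~Chung, Y.~Yue, A.~Wierman, Competitive control with delayed imperfect information, arXiv:2010.11637, 2020.
\bibitem{LS} J.~Liu, P.~Seiler, Regret of $H_\infty$ preview controllers, arXiv:2602.01420, 2026.
\bibitem{GLSW} G.~Goel, Y.~Lin, H.~Sun, A.~Wierman, Beyond online balanced descent: an optimal algorithm for smoothed online optimization, \emph{NeurIPS}, 2019.
\bibitem{He} L.~He, S.~Yang, W.~Jiang, L.~Zhang, Optimal competitive ratios for chasing convex functions with quadratic growth, arXiv:2611.08078, 2026.
\bibitem{Shi} G.~Shi, Y.~Lin, S.-J.~Chung, Y.~Yue, A.~Wierman, Online optimization with memory and competitive control, \emph{NeurIPS}, 2020.
\bibitem{Lin21} Y.~Lin, Y.~Hu, H.~Sun, G.~Shi, G.~Qu, A.~Wierman, Perturbation-based regret analysis of predictive control in linear time varying systems, arXiv:2106.10497, 2021.
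\bibitem{Lin22} Y.~Lin, J.~Gan, G.~Qu, Y.~Kanoria, A.~Wierman, Decentralized online convex optimization in networked systems, arXiv:2207.05950, 2022.
\bibitem{Arv} W.~Arveson, Interpolation problems in nest algebras, \emph{J. Funct. Anal.} 20, 1975.
\bibitem{Par} S.~Parrott, On a quotient norm and the Sz.-Nagy--Foia\c s lifting theorem, \emph{J. Funct. Anal.} 30, 1978.
\bibitem{BE} A.~Borodin, R.~El-Yaniv, \emph{Online Computation and Competitive Analysis}, Cambridge Univ. Press, 1998.
\bibitem{AFHC} M.~Lin, Z.~Liu, A.~Wierman, L.~Andrew, Online algorithms for geographical load balancing, \emph{IGCC}, 2012.
\bibitem{MT} A.~Megretski, S.~Treil, Power distribution inequalities in optimization and robustness of uncertain systems, \emph{J. Math. Systems Estim. Control} 3, 1993.
\bibitem{Ban} N.~Bansal et al., A 2-competitive algorithm for online convex optimization with switching costs, \emph{APPROX}, 2015.
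\bibitem{GM} K.~Glover, D.~McFarlane, Robust stabilization of normalized coprime factor plant descriptions with $H_\infty$-bounded uncertainty, \emph{IEEE Trans. Automat. Control} 34, 1989.
\bibitem{Fan} K.~Fan, Minimax theorems, \emph{Proc. Nat. Acad. Sci. USA} 39, 1953.
\bibitem{Wil} J.~C.~Willems, Least squares stationary optimal control and the algebraic Riccati equation, \emph{IEEE Trans. Automat. Control} 16, 1971.
\bibitem{Mor} J.-J.~Moreau, Proximit\'e et dualit\'e dans un espace hilbertien, \emph{Bull. Soc. Math. France} 93, 1965.
\end{thebibliography}

\appendix
\section{Proofs of Lemmas 1--3}

\begin{proof}[Proof of Lemma \ref{lem:moreau}]
By Moreau's theorem \cite{Mor}, the map $g\mapsto\tilde h=\min_\theta\{|\cdot-\theta|^2+g(\theta)\}$ is a bijection from proper lower semicontinuous convex functions onto convex functions $\tilde h$ for which $|\cdot|^2-\tilde h$ is convex. It preserves the infimum and the set of minimizers. So \eqref{eq:moreau} maps penalties injectively into $\mathcal F(H_-,H_+)$.

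Conversely, a function $f$ in this class is differentiable and has $\nabla f(0)=0$. Put $h=f-|\cdot|^2_{H_-}$. The convex functions $h$ and $|Lz|^2-h$ have zero value and zero gradient at $0$, so $0\le h(z)\le|Lz|^2$. Thus $h$ is bounded on each translate of $\ker L$, and by convexity it is constant there. Write $h(z)=\tilde h(Lz)$ and apply Moreau's theorem to $\tilde h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(a) The instance may continue with $w=0$. The zero trajectory then has zero cost, so the controller must have $q(z)=0$. At the first time with $u_t\neq0$ we would have $x_t=0$ and $|z_t|_H^2=|u_t|_R^2>0$.

(b) Since $R\succ0$, bounds on $x_t$ and $|z_t|_H$ bound $u_t$, and hence $x_{t+1}$. Use induction and a diagonal subsequence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:minimax}]
(a) By compactness, finitely many of the sets, say those of $F_1,\dots,F_r$, have no common point. Let $D$ be the set where all these functions are finite. If $D$ is empty, any positive weights will do. Otherwise compactness gives $\max_iF_i\ge\gamma$ on $D$ for some $\gamma>0$. Separate the convex set $\{a\in\R^r:a_i\ge F_i(\pi)\text{ for all }i,\text{ for some }\pi\in D\}$ from $(-\infty,\gamma)^r$. This gives weights $\lambda_i\ge0$ of sum one with $\sum_i\lambda_iF_i\ge\gamma$ on $D$. Each $F_i$ is bounded below, so a small change makes all weights positive and keeps the sum positive on $D$. Outside $D$ the sum is then $\infty$.

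(b) Otherwise (a) and concavity give $0<\sum_i\lambda_iF_{y_i}\le F_{\bar y}$ everywhere, with $\bar y=\sum_i\lambda_iy_i$. Then $\{F_{\bar y}\le0\}$ is empty, a contradiction.
\end{proof}

\end{document}
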